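\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem*{Rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Nm}{\operatorname{N}}

\title[Elementary factorizations of doubly logarithmic length]{Elementary factorizations of doubly logarithmic length with polynomially bounded entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

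\begin{document}

\begin{abstract}
Let $\Ocal$ be the ring of integers of a number field and let $n\geq 3$. We prove that a matrix in $\SL_n(\Ocal)$ with entries of size at most $N$ can be reduced to the identity by $O(\log\log N)$ elementary column operations, without producing any entry larger than $N^{O(1)}$. Over $\Z$ the Euclidean algorithm gives $O(\log N)$.

Over $\F_q[t]$ we determine the true order of magnitude whenever $q$ is at least the degree $d$ of the matrix. If all degrees must stay $O(d)$, the number of operations needed is of order $\min(d,\log q)$. In particular the doubly logarithmic bound is attained.

As an application, we bound any length function on $\SL_n(\Z)$ in terms of its growth on a single unipotent subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Known ways of factoring a matrix $g\in\SL_n(\Z)$, $n\geq 3$, into elementary matrices control either the number of factors or their size. Suppose the entries of $g$ are at most $N$. Carter and Keller \cite{CK83} showed that a bounded number of factors suffices, over any ring of integers. Their proof raises matrices to powers comparable to the entries, and the factors it produces are exponentially large. The Euclidean algorithm keeps all entries polynomial in $N$, but uses on the order of $\log N$ factors; see \cite{LMR93,Ri05}, and \cite[Lemma 8]{AMA26} for a recent use of this bound. Lubotzky, Mozes and Raghunathan \cite[Corollary 3]{LMR93} obtained both kinds of control by allowing arbitrary factors from the standard copies of $\SL_2(\Z)$. Morris \cite{Mo20} named this property quasi-isometric bounded generation and extended it to other arithmetic groups, again with factors from rank one subgroups.

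This leaves the problem of how many \emph{elementary} factors are needed when their size must be polynomial. The two methods can be combined, by cutting a geodesic word into short pieces and applying \cite{CK83} to each piece, but this only saves a factor $\log\log N$. In this paper we lower the bound from logarithmic to doubly logarithmic over every ring of integers, and we solve the corresponding problem over $\F_q[t]$ for large $q$.

Write $\|g\|$ for the largest absolute value of a conjugate of an entry of $g$.

\begin{Thm}[Theorem \ref{T:main} (1)]
Let $\Ocal$ be the ring of integers of a number field and let $n\geq 3$. There is a constant $C$ such that every $g\in\SL_n(\Ocal)$ with $\|g\|\leq N$, $N\geq 16$, can be reduced to the identity by at most $C\log\log N$ elementary column operations, all intermediate matrices having norm at most $N^C$.
\end{Thm}

In terms of the word metric of $\SL_n(\Z)$, an element of length $r\geq 2$ is thus a product of $O(\log r)$ elementary matrices, each of length $O(r)$.

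For polynomial rings there are two known extremes. Nica \cite{Ni18} proved bounded elementary generation for $\SL_n(\F_q[t])$, with no linear bound on the degrees. Van der Kallen \cite{vdK82} showed that it fails for $\SL_n(\mathbb{C}[t])$. Our second result describes the transition between a small and a large field of constants. Let $\Delta_A(q,d)$ be the number of elementary column operations needed in the worst case to reduce a matrix of degree at most $d$ in $\SL_n(\F_q[t])$ to the identity, when no degree may exceed $Ad$.

\begin{Thm}[Theorem \ref{T:main} (2)]
There are positive constants $c,C,A_0$, depending only on $n\geq 3$, such that for all $q$, all $d\geq1$ and all $A\geq A_0$,
\[
c\min\Big(d,\frac{\log q}{A}\Big)\leq \Delta_A(q,d)\leq C\min\big(d,\log (qd)\big).
\]
\end{Thm}

For fixed $A$ and $q\geq d$ the two bounds have the same order. The natural norm of a polynomial of degree $d$ is $N=q^d$, and for $d\leq q\leq d^2$ the common order is $\log\log N$. Over $\Z$ we prove no matching lower bound. In particular, we do not decide whether a bounded number of elementary factors of polynomial size suffices.

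Factorizations with controlled size are of use when one has to bound a subadditive function on a lattice. In their proof of Zimmer's conjecture for $\SL_n(\Z)$, Brown, Fisher and Hurtado \cite{BFH20} first bound the derivatives of unipotent elements, and then need a second dynamical argument to reach all elements. Corollary \ref{C:length} shows that a slightly stronger bound for one unipotent subgroup implies subexponential growth on the whole group. This holds for bi-Lipschitz actions on any metric space.

The upper bounds use Mennicke symbols \cite{BMS67}, as does \cite{CK83}, but no large powers are taken. We first move to a symbol whose modulus is a product of distinct primes of polylogarithmic norm. The count of exceptional moduli in this step follows Linnik's large sieve argument for least non-residues \cite[\S7.4]{IK04}. The main point is that the symbol can then be removed at all of these primes simultaneously. By an argument of Erd\H{o}s and R\'enyi \cite{ER65}, the subset products of $O(\log\log N)$ fixed elements represent every unit in each of the residue fields, and each of these elements costs a bounded number of operations. The lower bound combines van der Kallen's use of $K_2$ with a rank estimate for a skew-symmetric form, in the spirit of Mumford \cite{Mu68}, and with B\'ezout's inequality.

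Section \ref{S:prelim} sets up Mennicke symbols with size bounds, and Section \ref{S:main} states the main theorem. Section \ref{S:smooth} constructs the smooth modulus, and Section \ref{S:upper} completes the upper bounds. The lower bound is proved in Section \ref{S:lower}, and Section \ref{S:length} treats length functions. Appendix \ref{App} contains the facts on $K_2$ and skew-symmetric forms used for the lower bound.

\section{Preliminaries}\label{S:prelim}

Throughout, $n\geq 3$, and $R$ is either the ring of integers $\Ocal$ of a number field $K$ of degree $D$, or the ring $\F_q[t]$. Implied constants may depend on $n$ and $K$. They never depend on $q$. We write $e_{ij}(x)$ for the elementary matrix with parameter $x$, and $\Nm\pf$ for the order of $R/\pf$.

\subsection{Sizes}

For $x\in\Ocal$ let $|x|$ be the largest absolute value of a conjugate of $x$. For nonzero $x\in\F_q[t]$ let $|x|=2^{\deg x}$, and put $|0|=0$. For a matrix let $\|g\|=\max|g_{ij}|$.

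Fix $N\geq2$. An element or a matrix is \emph{small} if its size is $N^{O(1)}$. In a statement about small objects, the constants in the conclusion depend on the exponents in the hypothesis, but not on $N$.

Sums and products of boundedly many small elements are small. So is a quotient of small elements that lies in $R$, because $|1/a|\leq|a|^{D-1}$ for nonzero $a\in\Ocal$. Every class modulo $a\neq0$ has a representative of size $O(|a|)$, and in $\F_q[t]$ one of degree less than $\deg a$. Hence B\'ezout coefficients and solutions of congruences to a small modulus can be taken small. In particular, a coprime pair $(a,b)$ is the first row of a matrix in $\SL_2(R)$ whose size satisfies
\begin{equation}\label{E:completion}
\text{norm}\leq(2+|a|+|b|)^{O(1)}\ \text{ over $\Ocal$},\qquad \text{degree}\leq\max(\deg a,\deg b)\ \text{ over $\F_q[t]$}.
\end{equation}

\subsection{Short words}

A \emph{short word} is a product of $O(1)$ elementary matrices with small parameters. Signed permutation matrices of determinant one are short words. For small $g,h\in\SL_n(R)$ we write $g\approx h$ if $g=hw$ for a short word $w$. Then $g$ and $h$ are joined by $O(1)$ column operations through small matrices. The relation is symmetric, and transitivity may be used a bounded number of times.

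A \emph{block matrix} is an element of $\SL_2(R)$, placed in the upper left corner of the identity matrix of size $n$.

\begin{Lem}\label{L:block}
\begin{enumerate}[leftmargin=*]
\item Let $h$ be a small block matrix. Then $wh\approx h$ for every short word $w$, and $g\approx g'$ implies $gh\approx g'h$.
\item Every small $g\in\SL_n(R)$ satisfies $g\approx h$ for some small block matrix $h$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) It suffices to see that $h^{-1}e_{ij}(x)h$ is a short word for small $x$. If $\max(i,j)\geq3$, it is a product of at most two elementary matrices. If $\{i,j\}=\{1,2\}$, use $e_{ij}(x)=[e_{i3}(x),e_{3j}(1)]$.

(2) Let $(x_1,\dots,x_n)$ be the last row of $g$. After one column operation we may assume $x_1\neq0$. By the Chinese remainder theorem there are small $t_j$ such that $x_2+\sum_{j\geq3}t_jx_j$ is coprime to $x_1$. Make this the second entry. Small B\'ezout coefficients now make the last entry $1$, and we clear the rest of the row. The result is
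\[
\begin{pmatrix}g'&v\\0&1\end{pmatrix}=\begin{pmatrix}g'&0\\0&1\end{pmatrix}\begin{pmatrix}1&g'^{-1}v\\0&1\end{pmatrix},
\]
and the second factor is a short word. Repeat with $g'$ until it has size $2$.
\end{proof}

\subsection{Mennicke symbols with bounds}

For a small coprime pair $(a,b)$, let $M(a,b)$ denote a small block matrix with first row $(a,b)$. Two choices differ by a factor $e_{21}(x)$ on the left, with $x$ small. So $M(a,b)$ is well defined up to $\approx$. The following are Mennicke's relations \cite{BMS67}. We include the proof in order to keep track of sizes.

\begin{Lem}\label{L:mennicke}
For small coprime pairs the following hold.
\begin{enumerate}[leftmargin=*]
\item $M(a,b)\approx M(a,b')$ if $b\equiv b'\pmod a$, and $M(a,b)\approx M(a',b)$ if $a\equiv a'\pmod b$.
\item $M(a,b)\approx1$ if $a$ or $b$ is a unit.
\item $M(a,bb')\approx M(a,b)M(a,b')$.
\item $M(a,b)\approx M(b,a)$. Hence also $M(aa',b)\approx M(a,b)M(a',b)$.
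\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is a single column operation, and (2) follows by moving the first row to $(1,0)$ with (1).

For (3), choose small $c,f$ with $af-bb'c=1$. In the upper left $3\times3$ corner we have
\[
\begin{pmatrix}a&b&0\\b'c&f&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&a&b'\\0&bc&f\end{pmatrix}
=\begin{pmatrix}a&ab&bb'\\b'c&af&b'f\\0&bc&f\end{pmatrix}.
\]
On the right, subtract $b$ times the first column from the second. Then subtract $bc$ times the second row from the third, and clear the second row using the second column. This gives
\[
\begin{pmatrix}a&0&bb'\\0&1&0\\-bb'c^2&0&f(1-bb'c)\end{pmatrix}.
\]
Up to conjugation by signed permutations, this matrix is $M(a,bb')$ and the two factors on the left are $M(a,b)$ and $M(a,b')$. Now (3) follows from Lemma \ref{L:block} (1).

For (4), multiplying on the right by a signed permutation gives $M(a,b)\approx M(b,-a)$. By (3) and (2), $M(b,-a)\approx M(b,a)M(b,-1)\approx M(b,a)$.
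\end{proof}

\section{Main Theorem}\label{S:main}

\begin{Def}
For $g\in\SL_n(R)$, let $\ell_X(g)$ be the least $k$ for which there are matrices $1=g_0,g_1,\dots,g_k=g$ with $\|g_j\|\leq X$ and each $g_{j-1}^{-1}g_j$ elementary. For $R=\F_q[t]$ put
\[
\Delta_A(q,d)=\max\{\ell_{2^{Ad}}(g): g\in\SL_n(\F_q[t]),\ \deg g\leq d\}.
\]
\end{Def}

\begin{Thm}\label{T:main}
Let $n\geq3$.
\begin{enumerate}[leftmargin=*]
\item There is a constant $C=C(n,K)$ such that for $N\geq16$ and $g\in\SL_n(\Ocal)$ with $\|g\|\leq N$,
\[
\ell_{N^C}(g)\leq C\log\log N.
\]
\item There are positive constants $c,C,A_0$, depending only on $n$, such that for all $q$, $d\geq1$ and $A\geq A_0$,
\[
c\min\Big(d,\frac{\log q}{A}\Big)\leq \Delta_A(q,d)\leq C\min\big(d,\log (qd)\big).
\]
\end{enumerate}
\end{Thm}

\begin{Rmks}
\quad
\begin{enumerate}[leftmargin=*]
\item In (1) the elementary factors $g_{j-1}^{-1}g_j$ also have norm $N^{O(1)}$.
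\item The hypothesis $n\geq3$ is needed. In $\SL_2(\Z)$, matrices of Fibonacci numbers require on the order of $\log N$ elementary factors, of any size.
\item Both parts are unconditional. They assert the existence of factorizations; we do not claim a polynomial time algorithm for finding them.
\end{enumerate}
\end{Rmks}

\section{Reduction to a smooth modulus}\label{S:smooth}

The aim of this section is the following statement.

\begin{Prop}\label{P:smooth}
Let $(a,b)$ be a small coprime pair. If $R=\Ocal$, assume that $N$ is sufficiently large. Then
\[
M(a,b)\approx M(\lambda_1\cdots\lambda_s,\,c),
\]
where $s\geq0$, the element $c$ is small, $|\lambda_1|\cdots|\lambda_s|\leq N^{O(1)}$, and the $\lambda_i$ generate distinct prime ideals of norm at most $y$. Here $y$ is as follows.
\begin{enumerate}[leftmargin=*]
\item If $R=\Ocal$, then $y=(\log N)^{O(1)}$.
\item If $R=\F_q[t]$, let $d\geq1$ be an upper bound for $\deg a$ with $d=O(\log N)$. Then $y=q^\nu$, where $\nu\geq1$ is least with $q^\nu\geq(12d)^4$.
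\end{enumerate}
\end{Prop}

If $a$ is zero or a unit, then $M(a,b)\approx1$ and we take $s=0$. We exclude this case from now on.

\subsection{Products of distinct elements}

\begin{Lem}\label{L:distinct}
Let $\Pcal$ be a set of $P$ elements with a map to a finite abelian group $G$. Suppose that $|\sum_{\lambda\in\Pcal}\chi(\lambda)|\leq\sigma P$ for every nontrivial character $\chi$ of $G$, where $\sigma\leq1$. Let $s\geq3$ satisfy $|G|\sigma^{s-2}\leq1/2$ and $2s^2\leq P$. Then every element of $G$ is the product of the images of $s$ distinct members of $\Pcal$.
\end{Lem}

\begin{proof}
Let $j\in\{s-2,s\}$. By orthogonality, the number of $j$-tuples with a given product lies between $\frac12P^j/|G|$ and $\frac32P^j/|G|$. So the number of $s$-tuples with a given product and a repeated entry is at most
\[
\binom s2\,P\cdot\frac32\,\frac{P^{s-2}}{|G|}\leq\frac38\,\frac{P^s}{|G|}.\qedhere
\]
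\end{proof}

\subsection{Polynomial rings}

\begin{proof}[Proof of Proposition \ref{P:smooth} for $R=\F_q{[t]}$]
Let $\Pcal$ be the set of monic irreducible polynomials of degree $\nu$ that do not divide $a$, and let $G=(R/a)^\times$. Then
\[
\nu P\geq q^\nu-2q^{\nu/2}-d\geq q^\nu/2 .
\]
For a nontrivial character $\chi$ of $G$, the $L$-function of $\chi$ is a polynomial of degree less than $d$. By Weil's theorem its inverse roots have absolute value at most $q^{1/2}$ \cite[Chapter 4]{Ro02}. Removing the proper prime powers from the explicit formula gives
\[
\nu\Big|\sum_{\lambda\in\Pcal}\chi(\lambda)\Big|\leq(d+2)q^{\nu/2}.
\]
So we may take $\sigma=q^{-\nu/4}$. Put $s=\lceil4(d+1)/\nu\rceil+2\leq10d$. Then $|G|\sigma^{s-2}\leq1/q$. Since $q^{\nu/2}\geq144d^2$, we also have $P\geq q^\nu/(2\nu)\geq 5q^{\nu/2}\geq2s^2$.

By Lemma \ref{L:distinct}, $b\equiv z\pmod a$ for a product $z$ of $s$ distinct members of $\Pcal$. Its degree is $s\nu\leq4(d+1)+3\nu=O(d)$. Finally $M(a,b)\approx M(a,z)\approx M(z,a)$.
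\end{proof}

\subsection{Rings of integers}

Here the Riemann hypothesis is replaced by an average over the modulus. We first arrange that the modulus can be chosen among many rational primes.

\begin{Lem}\label{L:cyclic}
There is a small nonzero $b'\equiv b\pmod a$ such that $\Z\to\Ocal/b'$ is surjective.
\end{Lem}

\begin{proof}
This is clear for $D=1$, so let $D\geq2$. Choose $b_1\equiv b\pmod a$ small and coprime to $D!$, and fix $\omega\in\Ocal$ with $K=\Q(\omega)$. For some integer $0\leq j\leq D^2$, the element $\theta=b_1/a+jD!\,\omega$ has $D$ distinct conjugates, since each pair of embeddings excludes at most one $j$. Put $b_0=a\theta$. It is congruent to $b$ modulo $a$ and coprime to $D!$.

Let $m_a$ be the absolute norm of $a$, and let $\vartheta=m_a\theta\in\Ocal$. The discriminant $\delta$ of $\vartheta$ is a small nonzero integer, and $\delta\Ocal\subset\Z[\vartheta]$. Choose an integer $0\leq h<|\delta|$ such that $b'=b_0+ha$ is coprime to $\delta$. This is possible: for a prime $p\mid\delta$ with $p\leq D$ take $h\equiv0\pmod p$, and for $p>D$ each of the at most $D$ primes above $p$ excludes at most one class of $h$ modulo $p$.

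We have $b'\neq0$ because $\theta\notin\Q$. As $\delta$ is invertible modulo $b'$, the map $\Z[\vartheta]\to\Ocal/b'$ is surjective. Finally $\vartheta+hm_a=(m_a/a)b'$, so $\vartheta$ is congruent to a rational integer modulo $b'$.
\end{proof}

\begin{Lem}\label{L:many}
There is an absolute constant $0<\eta<1$ with the following property. For some $Q$ with $N\leq Q\leq N^{O(1)}$, at least $Q^\eta$ rational primes $p\leq Q$ satisfy $M(a,b)\approx M(p,b')$.
\end{Lem}

\begin{proof}
We have $\Ocal/b'\cong\Z/m$ with $m$ small, and $a$ corresponds to a reduced class modulo $m$. For every small prime $p$ in this class, $M(a,b)\approx M(a,b')\approx M(p,b')$.

Linnik's theorem \cite[Theorem 18.1]{IK04} says that every reduced class modulo $m'$ contains a prime of size $O(m'^{\,L_0})$, with $L_0\geq1$ absolute. Let $X=\max(m,\lceil N\rceil)$ and choose a prime $r\in(X,2X]$. Our class splits into $r-1\geq X$ reduced classes modulo $mr$. Each contains a prime at most $Q=X^{3L_0}$, since $N$ is large. Take $\eta=1/(3L_0)$.
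\end{proof}

We use the large sieve for $\Ocal$ in the following form \cite{Hu68}. If the complex numbers $c_x$ are supported on $\{x\in\Ocal:|x|\leq H\}$, where $H,Q\geq1$, then
\begin{equation}\label{E:sieve}
\sum_{\Nm\mathfrak f\leq Q^D}\ \sum_{\chi}\Big|\sum_xc_x\chi(x)\Big|^2\ll(H^D+Q^{2D})\sum_x|c_x|^2 .
\end{equation}
Here $\mathfrak f$ runs over nonzero ideals, and $\chi$ over the primitive characters of $(\Ocal/\mathfrak f)^\times$.

\begin{proof}[Proof of Proposition \ref{P:smooth} for $R=\Ocal$]
Take $Q$ and $\eta$ from Lemma \ref{L:many}, and put
\[
\varepsilon=\frac{\eta}{16D},\qquad y=(\log Q)^{1/\varepsilon}.
\]
Let $\Pcal$ contain one generator of each principal prime ideal of norm at most $y$. By the unit theorem we can choose the generators with $|\lambda|\leq c_0y^{1/D}$, where $c_0\geq1$ depends only on $K$. The prime ideal theorem for the principal class gives $P\gg y/\log y$. So $P\geq y^{1-\varepsilon}$ for large $N$.

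Call a rational prime $p\in(y,Q]$ \emph{bad} if some nontrivial character $\chi$ of $(\Ocal/p)^\times$ satisfies $|\sum_{\lambda\in\Pcal}\chi(\lambda)|>y^{-\varepsilon}P$. Let $B$ be the number of bad primes. Let $j$ be least with $y^j\geq Q^{2D}$, and let $c_x$ be the number of $j$-tuples in $\Pcal$ with product $x$. Then $c_x\leq j!$, so $\sum c_x^2\leq j!\,P^j$.

The members of $\Pcal$ are coprime to each $p>y$, so $\chi$ agrees on them with the primitive character inducing it. Different bad primes give different conductors. Hence \eqref{E:sieve} yields
\[
B\,(y^{-\varepsilon}P)^{2j}\ll c_0^{Dj}y^j\,j!\,P^j .
\]
Since $j=o(\log Q)$, we have $c_0^Dj\leq\log Q=y^\varepsilon$. Therefore
\[
B\ll\big(c_0^Dj\,y^{1+2\varepsilon}/P\big)^j\leq y^{4\varepsilon j}\leq(yQ^{2D})^{4\varepsilon}=Q^{\eta/2}(\log Q)^4 .
\]
So $B+y<Q^\eta$, and one of the primes $p$ of Lemma \ref{L:many} exceeds $y$ and is not bad.

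Apply Lemma \ref{L:distinct} with $G=(\Ocal/p)^\times$, $\sigma=y^{-\varepsilon}$ and
\[
s=3+\Big\lfloor\frac{\log(2Q^D)}{\varepsilon\log y}\Big\rfloor .
\]
The hypotheses hold because $|G|\leq Q^D$ and $s\leq\log Q=y^\varepsilon$. We obtain distinct $\lambda_1,\dots,\lambda_s\in\Pcal$ whose product $z$ is congruent to $b'$ modulo $p$. Moreover $\prod|\lambda_i|\leq(c_0y^{1/D})^s=Q^{O(1)}$. Finally
\[
M(a,b)\approx M(p,b')\approx M(p,z)\approx M(z,p).\qedhere
\]
\end{proof}

\section{The upper bounds}\label{S:upper}

Let $y\geq 2$ be as in Proposition \ref{P:smooth}.

\subsection{Subset products}

\begin{Lem}\label{L:subset}
There are $u_1,\dots,u_k\in R$, with $k=O(\log y)$, such that for every prime ideal $\pf$ with $\Nm\pf\leq y$, every element of $(R/\pf)^\times$ is the product of a subfamily of the $u_j$. They can be chosen with $|u_j|=O(y)$ if $R=\Ocal$, and with $\deg u_j<\nu$ if $R=\F_q[t]$.
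\end{Lem}

\begin{proof}
Choose the $u_j$ independently at random. For $\F_q[t]$ use the uniform distribution on polynomials of degree less than $\nu$. For $\Ocal$ let the coordinates in a fixed integral basis be uniform in $\{1,\dots,\lceil2Dy\rceil\}$. In both cases each class modulo $\pf$ has probability at least $1/(2\Nm\pf)$.

Given the $u_j$, let $\mu_\pf$ be the distribution on $(R/\pf)^\times$ of the product of a uniformly random subfamily of those $u_j$ that are not in $\pf$. For a character $\chi$,
\[
|\widehat\mu_\pf(\chi)|^2=\prod_{j:\,u_j\notin\pf}\frac{|1+\chi(u_j)|^2}{4}.
\]
If $\chi\neq1$, the mean of $|1+\chi|^2/4$ over $(R/\pf)^\times$ is $1/2$. So the factor contributed by each $j$ has expectation at most
\[
1-\frac12\cdot\frac{\Nm\pf-1}{2\Nm\pf}\leq\frac78 .
\]
There are $O(y)$ primes $\pf$. By the Cauchy--Schwarz inequality, the expectation of $\sum_\pf\sum_{\chi\neq1}|\widehat\mu_\pf(\chi)|$ is $O(y^2(7/8)^{k/2})$. This is less than $1$ for a suitable $k=O(\log y)$. For a choice of the $u_j$ that makes the sum less than $1$, Fourier inversion shows that each $\mu_\pf$ has full support.
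\end{proof}

\subsection{One round of reduction}

\begin{Prop}\label{P:round}
Let $g\in\SL_n(R)$ with $\|g\|\leq N$.
\begin{enumerate}[leftmargin=*]
\item Let $R=\Ocal$, with $N$ sufficiently large. Then $g$ is joined by $O(\log\log N)$ column operations, through small matrices, to a block matrix of norm $\exp(O((\log\log N)^2))$.
\item Let $R=\F_q[t]$ and $N=2^d$. Then $g$ is joined by $O(\log(qd))$ column operations, through small matrices, to a block matrix of degree $O((\log2d)^2)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{L:block} and Proposition \ref{P:smooth} we may assume $g=M(z,c)$ with $z=\lambda_1\cdots\lambda_s$. Take $u_1,\dots,u_k$ from Lemma \ref{L:subset}. For each $i$ choose $I_i\subset\{1,\dots,k\}$ with
\[
c\equiv\prod_{j\in I_i}u_j\pmod{\lambda_i}.
\]
For $0\leq j\leq k$ choose a small $c_j$ such that, for all $i$,
\[
c_j\equiv\prod_{h\in I_i,\ h>j}u_h\pmod{\lambda_i}.
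\]
We take $c_0=c$ and $c_k=1$.

Fix $1\leq j\leq k$. Write $z=z_jz_j'$, where $z_j$ is the product of the $\lambda_i$ with $j\in I_i$. Both factors are small. Choose a small $v_j$ with $v_j\equiv u_j\pmod{z_j}$ and $v_j\equiv1\pmod{z_j'}$. Then $c_{j-1}\equiv c_jv_j\pmod z$. By Lemma \ref{L:mennicke},
\[
M(z,c_{j-1})\approx M(z,c_j)\,M(z,v_j),\qquad
M(z,v_j)\approx M(z_j,v_j)\,M(z_j',v_j)\approx M(z_j,u_j).
\]
If $z_j=1$, put $T_j=1$. Otherwise $u_j\neq0$. We then reduce $z_j$ modulo $u_j$, and let $T_j$ be a block matrix as in \eqref{E:completion} whose first row consists of the remainder and $u_j$. In both cases
\begin{equation}\label{E:step}
M(z,c_{j-1})\approx M(z,c_j)\,T_j ,
\end{equation}
with constants independent of $j$.

Next we bound the products $T_j\cdots T_1$. Over $\Ocal$ we have $\|T_j\|\leq y^{O(1)}$, so these products have norm
\[
y^{O(k)}=\exp\big(O((\log\log N)^2)\big).
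\]
Over $\F_q[t]$ they have degree at most $k(\nu-1)$. This is zero if $\nu=1$. If $\nu\geq2$, then $y\leq q^{2(\nu-1)}\leq (2d)^{O(1)}$, so $k(\nu-1)=O((\log2d)^2)$. In particular all these products are small, uniformly in $j$.

Put $g_j=M(z,c_j)T_j\cdots T_1$. By \eqref{E:step} and Lemma \ref{L:block} (1), we have $g_{j-1}\approx g_j$, again with constants independent of $j$. Also $g_0=g$ and $g_k\approx T_k\cdots T_1$. Concatenating gives $O(k)=O(\log y)$ column operations. Each intermediate matrix is obtained from some $g_j$ by a short word, so all of them are small.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{T:main}}

Let $R=\Ocal$. If $N$ exceeds a constant $N_0$, Proposition \ref{P:round} replaces $N$ by some $N'$ with $\log\log N'\leq\frac12\log\log N$. We repeat until the norm is at most $N_0$. The costs are dominated by a geometric series with sum $O(\log\log N)$, and all matrices met have norm $N^{O(1)}$. There are finitely many matrices of norm at most $N_0$. Each is a product of elementary matrices, because $\SL_n(\Ocal)$ is generated by these for $n\geq3$ \cite{BMS67}. This proves Theorem \ref{T:main} (1).

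Let $R=\F_q[t]$. The Euclidean algorithm, applied to the first row of a block matrix of degree at most $d$, reaches a row containing a unit in $O(d)$ column operations, with all degrees at most $2d$. With Lemmas \ref{L:block} and \ref{L:mennicke} this gives the bound $O(d)$.

For the other bound, apply Proposition \ref{P:round} twice. The degree falls first to $d'=O((\log2d)^2)$ and then to $O((\log2d')^2)=O(\log2d)$. We finish with the Euclidean algorithm. The total number of operations is $O(\log(qd))$, and all degrees are $O(d)$. This proves the upper bound in Theorem \ref{T:main} (2). \qed

\section{The lower bound}\label{S:lower}

Let $k=\Delta_A(q,d)$. Since $k\geq1$, we may assume $d\geq2$. We work over $\Bbbk=\overline{\F}_q$.

The degree of an affine variety will mean the sum of the degrees of its irreducible components. We use three standard facts; see \cite{He83} for the first two and \cite[Lemma 2.1]{CM06} for the third.
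\begin{itemize}[leftmargin=*]
\item A subvariety of $\mathbb A^m$ defined by equations of degree at most $2$ has degree at most $2^m$.
\item Passing to the closure of the image under a linear map does not increase the degree.
\item An affine variety $Z$ has at most $\deg Z\cdot q^{\dim Z}$ points with coordinates in $\F_q$.
\end{itemize}

Identify $\mathbb A^{2d}$ with the space of pairs $(a,b)$ of polynomials, where $a$ is monic of degree $d$ and $\deg b<d$. Let $U$ be the open set where $a$ is squarefree and $a(0)\neq0$.

Fix a sequence $(i_1,j_1),\dots,(i_k,j_k)$ of off-diagonal positions. There are at most $n^{2k}$ of these. Let $V$ be the variety of tuples of matrices $g_1,\dots,g_k$ and polynomials $x_1,\dots,x_k$ over $\Bbbk[t]$, all of degree at most $Ad$, such that
\[
g_h=g_{h-1}\,e_{i_hj_h}(x_h)\qquad(1\leq h\leq k,\ g_0=1),
\]
and $g_k$ is a block matrix with first row in $\mathbb A^{2d}$. It is defined by equations of degree at most $2$ in $m=O(Akd)$ variables. Let $Z\subset\mathbb A^{2d}$ be the union of the closures of the images of those components of $V$ whose image meets $U$. Then $\deg Z\leq2^m$.

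\begin{Lem}\label{L:dim}
There is a constant $c_1=c_1(n)$ such that $\dim Z\leq d+c_1k$.
\end{Lem}

\begin{proof}
Let $F$ be an algebraic closure of the function field of one of the components used to define $Z$. Its generic point gives a block matrix in $\SL_n(F[t])$ that is a product of $k$ elementary matrices. The first row $(a,b)$ has $a=\prod_{i=1}^d(t-t_i)$, with the $t_i$ distinct and nonzero. By interpolation, the dimension of the image of the component is the transcendence degree over $\Bbbk$ of the elements $t_i$ and $b(t_i)$. By Lemmas \ref{L:class} and \ref{L:rank}, this is at most $d+O(k)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main} (2)]
Consider the pairs $(a,b)$ over $\F_q$ with $a$ monic irreducible of degree $d$, $b\neq0$ and $\deg b<d$. There are at least $q^{2d}/(4d)$ of them, and they lie in $U$. Each is the first row of a block matrix of degree at most $d$. This matrix is reached from the identity by $k$ column operations through matrices of degree at most $Ad$, where we allow operations with parameter zero. The parameters then also have degree at most $Ad$. So each pair lies on one of the varieties $Z$, and
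\[
\frac{q^{2d}}{4d}\leq n^{2k}\,2^m\,q^{d+c_1k}.
\]
Taking logarithms gives $(d-c_1k)\log q=O(Akd)$ whenever $d\geq c_1k$. Hence either $k\geq d/(2c_1)$, or $k\gg(\log q)/A$.
\end{proof}

\section{Length functions}\label{S:length}

A \emph{length function} on a group is a function $L\geq0$ with $L(gh)\leq L(g)+L(h)$ and $L(g^{-1})=L(g)$.

\begin{Cor}\label{C:length}
Let $n\geq3$ and let $L$ be a length function on $\SL_n(\Z)$. Put $\phi(T)=\max_{|x|\leq T}L(e_{12}(x))$. For $\|g\|\leq N$ and $N\geq16$ we have
\[
L(g)\leq C\,\big(\phi(N^C)+c_L\big)\log\log N,
\]
where $C$ depends only on $n$, and $c_L$ only on $L$. In particular, if
\[
L(e_{12}(x))=o\Big(\frac{\log|x|}{\log\log|x|}\Big)\quad\text{as }|x|\to\infty,
\]
then $L(g)=o(\log\|g\|)$ as $\|g\|\to\infty$.
\end{Cor}

\begin{proof}
Each $e_{ij}(x)$ is conjugate to $e_{12}(x)$ by one of finitely many signed permutations. So $L(e_{ij}(x))\leq\phi(|x|)+c_L$, and the first claim follows from Theorem \ref{T:main} (1). Under the additional hypothesis $\phi(N^C)=o(\log N/\log\log N)$, which gives the second.
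\end{proof}

For an action by bi-Lipschitz homeomorphisms of a metric space, take $L(g)$ to be the logarithm of the bi-Lipschitz constant of $g$. Since $\log\|g\|$ is at most a constant times the word length, the conclusion says that Lipschitz constants grow subexponentially, uniformly over the group.

The hypothesis is optimal up to the factor $\log\log|x|$. Indeed, the word length itself is $O(\log|x|)$ on $e_{12}(x)$ by \cite{LMR93}, and it does not satisfy the conclusion.

\appendix
\section{Symbols and skew-symmetric forms}\label{App}

We write $K_2$ additively. For the Steinberg group $\St$, its elements $x_{ij}$, $w_{ij}$, $h_{ij}$, and the identities among them, we follow \cite[\S9]{Mi71}. The first lemma goes back to the argument of \cite{vdK82}.

\begin{Lem}\label{L:symbols}
Let $E$ be a field. If an element of $K_2(E)$ is a word of length $k$ in the generators $x_{ij}(\cdot)$ with $i,j\leq n$, then it is a sum of $O(k)$ symbols. The implied constant depends only on $n$.
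\end{Lem}

\begin{proof}
For fixed $k$ there is a bound independent of $E$. Otherwise we could choose fields $E_m$, and words with a fixed sequence of indices, such that the $m$-th word is not a sum of $m$ symbols. Over an ultraproduct of the $E_m$, the limit word lies in $K_2$ and so is a finite sum of symbols. This identity follows from finitely many Steinberg relations. It therefore holds in infinitely many $E_m$, a contradiction.

Over any field, every element of $\SL_n$ is a product of $k_0=k_0(n)$ elementary matrices. Given a word $y_1\cdots y_k$ in $K_2(E)$, choose words $s_j$ of length at most $k_0$ with the same image in $\SL_n(E)$ as $y_1\cdots y_j$. Take $s_0$ and $s_k$ empty. Then
\[
y_1\cdots y_k=\prod_{j=1}^k s_{j-1}y_js_j^{-1},
\]
and each factor lies in $K_2(E)$ and has length at most $2k_0+1$.
\end{proof}

\begin{Lem}\label{L:class}
Let $F$ be a field, and let $g\in\SL_n(F[t])$ be a block matrix that is a product of $k\geq1$ elementary matrices. Suppose its first row is $(a,b)$, where $a=\prod_{i=1}^d(t-t_i)$ with $d\geq1$ and distinct $t_i\in F^\times$. Put $b_i=b(t_i)\in F^\times$. Then there is a sum $\xi$ of $O(k)$ symbols in $K_2(F)$ with
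\[
2\xi=2\sum_{i=1}^d\{-t_i,b_i\}.
\]
\end{Lem}

\begin{proof}
Let $(c,f)$ be the second row of the block, and let $w\in\St(F[t])$ be the lift of the given factorization. Over $E=F(t)$, the matrix $g$ also has the lifts
\[
\gamma=x_{21}(c/a)\,h_{12}(a)\,x_{12}(b/a),\qquad
\gamma'=x_{21}(f/b)\,w_{12}(b)\,x_{21}(a/b).
\]
Substitute $x_{12}(u)=x_{21}(u^{-1})w_{12}(u)x_{21}(u^{-1})$, with $u=b/a$, into $\gamma$. This gives
\[
\gamma=x_{21}(f/b)\,h_{12}(a)\,w_{12}(b/a)\,x_{21}(a/b).
\]
Hence $\gamma\gamma'^{-1}=\pm\{a,b/a\}$.

Put $\zeta=w\gamma^{-1}\in K_2(E)$. By Lemma \ref{L:symbols} it is a sum of $O(k)$ symbols. We compute its tame symbols, using that the tame symbol at $\pf$ vanishes on the image of $K_2(F[t]_\pf)$ \cite{DS75}. If $\pf\nmid a$, then $\zeta$ lies in that image. If $\pf=(t-t_i)$, then $w\gamma'^{-1}$ lies in that image. So $\zeta$ has the same tame symbol at $\pf$ as $\pm\{a,b/a\}$, with a sign independent of $i$. Since $2\{a,a\}=0$, it follows that
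\[
2\zeta\mp2\sum_i\{t-t_i,b_i\}
\]
has trivial tame symbols at all primes of $F[t]$. By Milnor's exact sequence \cite[Theorem 2.3]{Mi70}, it comes from $K_2(F)$.

Taking leading coefficients at $t=0$ and at $t=\infty$ defines homomorphisms $s_0,s_\infty\colon K_2(E)\to K_2(F)$ \cite[Lemma 2.2]{Mi70}. They send symbols to symbols and restrict to the identity on $K_2(F)$. Moreover $s_0-s_\infty$ sends $\{t-t_i,b_i\}$ to $\{-t_i,b_i\}$. So we can take $\xi=\pm(s_0-s_\infty)\zeta$.
\end{proof}

\begin{Lem}\label{L:rank}
Let $\Bbbk\subset F$ be fields and let $t_1,b_1,\dots,t_d,b_d\in F^\times$. Suppose that $2\sum\{-t_i,b_i\}=2\xi$, where $\xi$ is a sum of $m$ symbols. Then the $t_i$ and $b_i$ have transcendence degree at most $d+m$ over $\Bbbk$.
\end{Lem}

\begin{proof}
Let the transcendence degree be $d+\rho$, and choose a transcendence basis among these $2d$ elements. Take a monomial valuation for which the basis has $\Q$-independent values, and extend it to a valuation $v$ of $F$. Let $W$ be its value group tensored with $\Q$.

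For $x\neq0,1$, either one of $v(x)$ and $v(1-x)$ is zero, or they are equal. So $\{x,x'\}\mapsto v(x)\wedge v(x')$ defines a homomorphism $K_2(F)\to\bigwedge^2W$. Consequently the skew-symmetric form
\[
\omega=\sum_{i=1}^dv(t_i)\wedge v(b_i)
\]
on the dual space $W^*$ has rank at most $2m$.

On the other hand, $\omega$ is the pullback of the standard symplectic form on $\Q^{2d}$ under the map $W^*\to\Q^{2d}$ given by evaluation at the $v(t_i)$ and $v(b_i)$. The image of this map has codimension at most $d-\rho$. Restricting a symplectic form to a subspace lowers its rank by at most twice the codimension. So $\omega$ has rank at least $2d-2(d-\rho)=2\rho$, and $\rho\leq m$.
\end{proof}

\end{document}
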